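\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\N}{\mathbb N}
\newcommand{\Bool}{\mathbf 2}
\newcommand{\bff}{\mathsf{ff}}
\newcommand{\btt}{\mathsf{tt}}
\newcommand{\Brw}{\mathsf{Brw}}
\newcommand{\Lim}{\mathsf{L}}
\newcommand{\bsuc}{\mathsf{succ}}
\newcommand{\blim}{\mathsf{limit}}
\newcommand{\ssup}{\mathsf{ssup}}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\CtoB}{\mathsf{CtoB}}
\newcommand{\D}{\mathcal D}
\newcommand{\dn}{\mathord{\Downarrow}}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\WLPO}{\mathsf{WLPO}}
\newcommand{\LLPO}{\mathsf{LLPO}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\DNS}{\mathsf{DNS}}
\newcommand{\IP}{\mathsf{IP}}
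\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\Mon}{\mathsf{Mon}}
\renewcommand{\iff}{\leftrightarrow}

\newtcolorbox{summary}{colback=white,boxrule=.8pt,left=4pt,right=4pt,
  title={\textit{\textbf{Summary of results}}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Hierarchy of Ordinal Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proposition is $\alpha$-decidable if it is equivalent to $\alpha \leq y$ for some Brouwer tree ordinal $y$.
De Jong, Kraus, Mohammadzadeh and Nordvall Forsberg, who introduced this notion, asked whether $\alpha$-decidability implies $\beta$-decidability whenever $\alpha \leq \beta$, and conjectured that it does for Cantor normal forms below $\varepsilon_0$.
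We prove the conjecture in homotopy type theory without any choice principle.
Our theorem allows $\beta$ to be arbitrary, and covers every $\alpha = \omega \cdot a + k$ for which $a$ has a system of fundamental sequences.
Some restriction is needed: in the presence of Markov's principle, the unrestricted statement is equivalent to the limited principle of omniscience.

Our main tool is a new operation on Brouwer trees, the infimum of an infinite sequence whose $k$-th term has been raised by $\omega \cdot k$.
Assuming countable choice, we also use it to identify the resulting classes of propositions as a Borel hierarchy with increasing unions.
We show that this hierarchy is strict under continuous choice and double negation shift.
Finally, under a weak independence of premise principle, closure under disjunction at any level from $\omega^2$ onwards implies the lesser limited principle of omniscience.
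\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The distinction between decidable and semidecidable propositions is basic to constructive mathematics and to synthetic computability theory~\cite{bauer}.
Many natural statements are more complicated than either, for example the statement that infinitely many numbers have a given decidable property.
Ordinals are an obvious scale on which to place them, provided that the ordinals have limits and still allow some decisions to be made.

The Brouwer trees of Kraus, Nordvall Forsberg and Xu~\cite{knx} offer this combination.
Only strictly increasing sequences have limits.
As a result, one can decide whether a tree is a limit, and whatever lies below a limit lies below a term of its sequence.
These authors turn a search through a binary sequence into an ordinal by means of a sequence that \emph{jumps} to $\omega$ when the search succeeds.
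In this article, we extend the jump to transfinite searches and to arbitrary heights, and use it to determine the structure of the scale.

\subsection{Three Questions about Ordinal Decidability}

De Jong, Kraus, Mohammadzadeh and Nordvall Forsberg~\cite{gd} call a proposition \emph{$\alpha$-decidable} if it is equivalent to $\alpha \leq y$ for some Brouwer tree $y$.
We write $\D(\alpha)$ for the class of these propositions.
They show that $\D(\omega)$ and $\D(\omega\cdot 2)$ consist of the decidable and the semidecidable propositions, and that countable conjunctions of semidecidable propositions lie in $\D(\omega^2)$.
We consider the following questions:
\begin{itemize}
\item \emph{Do the classes form a hierarchy?}
Whether $\alpha \leq \beta$ implies $\D(\alpha) \subseteq \D(\beta)$ is left open in~\cite[\S3.2]{gd}.
The inclusion is proved there for the steps from $\omega\cdot k$ to $\omega\cdot(k+1)$ and from $\omega^k$ to $\omega^{k+1}$, and it is conjectured for all Cantor normal forms below $\varepsilon_0$~\cite[Conjecture~11]{gd}.
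\item \emph{What are the classes, and which of them differ?}
One would like a description that does not mention the witness $y$.
\item \emph{Which classes are closed under disjunction?}
All of them are closed under binary conjunction, and the classes $\D(\omega\cdot n+k)$ are closed under binary disjunction~\cite{gd}.
\end{itemize}

Our main result proves the conjecture (\cref{thm:main,cor:conjecture}), and we show that the general form of the first question is a constructive taboo (\cref{thm:taboo}).
Neither result needs an additional axiom.
We answer the other two questions under the axioms listed in \cref{subsec:axioms}.
The resulting picture is shown in \cref{table}.

Arithmetic gives some inclusions, by passing from $y$ to $\gamma+y$ or $\gamma\cdot y$.
It does not lead from $\alpha=\omega^2+\omega$ to $\beta=\omega^3$ in this way, since $\beta$ has neither of the forms $\gamma+\alpha$ and $\gamma\cdot\alpha$.
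We instead build an \emph{amplifier}: a function whose value jumps to $\beta$ once its argument reaches $\alpha$, and whose value reaches $\alpha$ only if its argument does.
At limit stages, infinitely many amplifiers have to be combined.
Their infimum is not available constructively, but it becomes available if the $k$-th value is first raised by $\omega\cdot k$.
The thresholds that occur at limit stages are not affected by this change.

\begin{table}[t]
\centering
\begin{tabular}{|l||l|c|}
\hline
Level $\alpha$ & Propositions in $\D(\alpha)$ & More details\\
\hline\hline
$0<\alpha\leq\omega$ & decidable & \cite{gd}\\
$\omega<\alpha<\omega^2$ & semidecidable & \cite{gd}, \cref{lem:collapse}\\
\hline
$\alpha=\lambda$ & countable conjunctions from lower levels & \cref{thm:borel}\\
$\lambda<\alpha<\lambda+\omega^2$ & increasing countable disjunctions from $\D(\lambda)$ & \cref{thm:borel}\\
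\hline
\end{tabular}
\medskip
\caption{The classes $\D(\alpha)$ under countable choice. Here $\alpha$ has the form $\omega\cdot b+k$, and $\lambda=\omega\cdot a$ for a limit ordinal $a$.}
\label{table}
\end{table}

\subsection{Related Work}

The closest work is~\cite{gd}, from which we take the definition, the conjecture and the reduction to non-successor ordinals.
A binary minimum of such ordinals is also used there, for conjunctions.
We include short proofs of the parts that we need.
Our calculus of strict suprema resembles the presentation of ordinals by Coquand, Lombardi and Neuwirth~\cite{cln}.

Our constructions have classical ancestors.
Stern~\cite{stern} computed the Borel complexity of sets of well-founded objects of bounded rank.
The pairs of structures of Ash and Knight~\cite{ak} produce one of two ordinals according to the truth of a hyperarithmetical statement.
Products of trees are the standard way to take minima of ranks (see e.g.~\cite{gm}), and delaying the factors of an infinite product is folklore.
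What we add is that the delayed product is a well-defined operation on $\Brw$ with an exact universal property, although neither excluded middle nor a choice of representing trees is available.

Veldman proved a hierarchy theorem for positive Borel sets from Brouwer's continuity principle, and showed that finite unions behave badly in that setting~\cite{veldman08,veldman09}.
Our results in \cref{subsec:strict,sec:disj} are analogues for ordinal decidability.
Our proof of strictness follows the classical diagonal argument~\cite[\S22]{kechris}, at the cost of also assuming double negation shift.

The proofs in this paper have not been checked in a proof assistant.

\section{Preliminaries}

We work in homotopy type theory~\cite{hott}.
The symbols $\exists$ and $\vee$ are propositionally truncated, and a uniquely specified element of a set can be extracted from a proof that it exists.

\subsection{Brouwer Trees}

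By an \emph{ordinal}, we mean an element of the set $\Brw$ of~\cite{knx}.
Its point constructors are $0$, $\bsuc$, and $\blim$, where $\blim$ takes a strictly increasing sequence.
The relation $x<y$ is defined as $\bsuc\,x\leq y$.
To prove a proposition about all ordinals, it suffices to do induction over these three constructors.

\begin{lemma}[{\cite[Lemmas 30--34, Theorems 35, 36, 41, Corollary 37]{knx}}]\label{lem:facts}
\mbox{}
\begin{enumerate}[(B1)]
\item $\leq$ is a partial order with least element $0$. The relation $<$ is well-founded and contained in $\leq$, and $x\leq y<z$ and $x<y\leq z$ each imply $x<z$.
\item Every ordinal is exactly one of: zero, a successor, a limit.
\item $\bsuc\,x\leq\bsuc\,y \iff x\leq y$.
\item $\blim\,f\leq y\iff\forall n.\,f_n\leq y$, and $x<\blim\,f\iff\exists n.\,x<f_n$.
\item If $\blim\,f\leq\bsuc\,x$, then $\blim\,f\leq x$. If $x<\blim\,f$, then $\bsuc\,x<\blim\,f$. \qed
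\end{enumerate}
\end{lemma}

Addition, multiplication and exponentiation are defined in~\cite{knx} by recursion on the second argument, and we use their usual laws.
In particular, $\omega\cdot(-)$ is monotone and satisfies
\begin{equation}\label{eq:mult}
\omega\cdot 0=0,\qquad \omega\cdot\bsuc\,a=\omega\cdot a+\omega,\qquad \omega\cdot\blim\,f=\blim\,(\lambda n.\,\omega\cdot f_n).
\end{equation}
Cantor normal forms embed into $\Brw$ by a function $\CtoB$, which sends $0$ to $0$ and $\omega^c+d$ to $\omega^{\CtoB\,c}+\CtoB\,d$.
It preserves the order and commutes with arithmetic~\cite[Theorems 65 and 67]{knx}.

\subsection{Constructive Taboos and Further Axioms}\label{subsec:axioms}

A proposition is \emph{semidecidable} if it is equivalent to $\exists n.\,s_n=\btt$ for some $s:\N\to\Bool$.
It is $\Pi_1$ if it is equivalent to $\forall n.\,s_n=\bff$ for some such $s$.
The principles $\LPO$ and $\WLPO$ say that semidecidable propositions and $\Pi_1$ propositions, respectively, are decidable.
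Markov's principle $\MP$ says that semidecidable propositions are $\neg\neg$-stable; it follows from $\LPO$.
The principle $\LLPO$ says that $\neg(\neg P\wedge\neg Q)$ implies $P\vee Q$ for $\Pi_1$ propositions $P$ and $Q$.

The following axioms are only used where we say so. In them, $P$, $R_n$ and $Q(s,t)$ are propositions.
\begin{itemize}
\item \emph{Countable choice} $\CC$: for sets $X_n$, we have $(\forall n.\,\|X_n\|)\to\|\forall n.\,X_n\|$.
\item \emph{Double negation shift} $\DNS$: $(\forall n.\,\neg\neg R_n)\to\neg\neg\forall n.\,R_n$.
\item \emph{Independence of $\Pi_1$ premises} $\IP$: if $P$ is $\Pi_1$, then $(P\to\exists n.\,R_n)\to\exists n.\,(P\to R_n)$.
\item \emph{Continuous choice} $\Cont$. For binary sequences $e$ and $s$, let
\begin{equation}
X(e,s)\defeq\{\,u:\N\mid\exists m.\ e_{\langle u,\bar s m\rangle}=\btt\,\},
\end{equation}
where $\bar s m$ is the list of the first $m$ values of $s$, and $\langle-,-\rangle$ is a fixed coding by numbers.
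If $\forall s.\,\exists t.\,Q(s,t)$, with $s$ and $t$ binary sequences, then there exists $e$ such that for every $s$ there exists $t$ with $Q(s,t)$ and $\{u\mid t_u=\btt\}=X(e,s)$.
\end{itemize}

\begin{remark}\label{rem:models}
$\Cont$ is a consequence of Brouwer's principle for functions~\cite{kv}.
Over a classical metatheory, $\CC$, $\DNS$ and $\Cont$ hold together in function realizability, while $\IP$ holds and $\LLPO$ fails in number realizability; see~\cite{vanoosten} for these interpretations.
For $\DNS$, one collects a sequence of realisers into a single function.
For $\IP$, one runs the realiser of the implication in parallel with a search for a counterexample to $P$.
These are models of reasoning about sets, which is all that our proofs use beyond the stated properties of $\Brw$.
We do not construct models of these axioms together with univalence and $\Brw$.
\end{remark}

\section{Ordinal Decidability and Tame Ordinals}

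\begin{definition}[{\cite[Definition 5]{gd}}]
A proposition $P$ is \emph{$\alpha$-decidable}, written $P\in\D(\alpha)$, if $\exists(y:\Brw).\,(P\iff\alpha\leq y)$.
\end{definition}

An element of $\Brw$ does not remember the sequences from which it was built.
The next definition records them.

\begin{definition}[presented and tame ordinals]
The family of sets $\Pres(a)$ of \emph{presentations} of $a:\Brw$ is inductively generated by three constructors, of types
\begin{equation}
\Pres(0),\qquad \Pres(a)\to\Pres(\bsuc\,a),\qquad (\forall n.\,\Pres(f_n))\to\Pres(\blim\,f).
\end{equation}
We call $a$ \emph{presented} if $\|\Pres(a)\|$.
We call $\alpha$ \emph{tame} if $\alpha=\omega\cdot a+k$ for some presented $a$ and some $k:\N$.
\end{definition}

\begin{lemma}\label{lem:tame}
Every ordinal of the form $\CtoB\,c$ is tame.
Assuming $\CC$, every ordinal is presented, so that every ordinal of the form $\omega\cdot a+k$ is tame.
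\end{lemma}
\begin{proof}
Presentations of $a$ and $b$ give a presentation of $a+b$, by recursion on the second.
Hence a presentation of $a$ gives presentations of all $a\cdot n$.
A presentation of $b$ gives one of $\omega^b$ by recursion, since $\omega^{\bsuc\,b}=\blim(\lambda n.\,\omega^b\cdot n)$ and $\omega^{\blim f}=\blim(\lambda n.\,\omega^{f_n})$.
By structural recursion, every $\CtoB\,d$ therefore has a presentation.
Division of Cantor normal forms~\cite[Lemma 24]{knx} gives $c=\omega\cdot d+r$ with $r<\omega$.
Thus $\CtoB\,c=\omega\cdot\CtoB\,d+k$ for some $k:\N$.

The second claim follows by induction on the ordinal, with $\CC$ used in the limit case.
\end{proof}

\begin{summary}
If $\alpha$ is tame, then $\D(\alpha)\subseteq\D(\beta)$ for every $\beta\geq\alpha$.
The same statement for all $\alpha$, together with $\MP$, is equivalent to $\LPO$.

\quad Under $\CC$, the classes at tame levels are those of \cref{table}.
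With $\DNS$ and $\Cont$ in addition, the hierarchy is strict.
Under $\IP$, no class $\D(\beta)$ with $\beta\geq\omega^2$ is closed under disjunction unless $\LLPO$ holds.
\begin{flushright}\small
Precise statements: \cref{thm:main,thm:taboo} (upward closure);\\
\cref{thm:borel,thm:strict} (the classes); \cref{thm:disj} (disjunction).
\end{flushright}
\end{summary}

\section{Infima of Brouwer Trees}\label{sec:infima}

\subsection{Non-Successors and Strict Suprema}

Let $\Lim$ be the subset of $\Brw$ consisting of $0$ and the limits.
By induction, every ordinal $y$ can be written as $\dn y+j$ with $\dn y:\Lim$ and $j:\N$.
By (B5), we have
\begin{equation}\label{eq:round}
\lambda\leq y\iff\lambda\leq\dn y\qquad\text{for all }\lambda:\Lim.
\end{equation}
Hence $\dn y$ and $j$ are unique, and $\dn$ is a monotone function.
This is the rounding operation of~\cite[\S2.3]{gd}.
By \eqref{eq:round}, the witness for $P\in\D(\lambda)$ can always be taken in $\Lim$.

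For a \emph{weakly} increasing sequence $f:\N\to\Lim$, we define its \emph{strict supremum} by
\begin{equation}
\ssup\,f\defeq\blim\,(\lambda n.\,f_n+n).
\end{equation}
Whenever we write $\ssup\,f$, it is understood that $f$ is such a sequence.

\begin{lemma}\label{lem:ssup}
For $x,y:\Lim$, the following hold.
\begin{enumerate}[(i)]
\item $\ssup\,f\leq y\iff\forall n.\,f_n<y$. \label{it:below}
\item $x<\ssup\,f\iff\exists n.\,x\leq f_n$. \label{it:above}
\item Either $y=0$, or there exists $f$ with $y=\ssup\,f$. \label{it:cases}
\item $x\leq y\iff\forall(w:\Lim).\,(w<x\to w<y)$. \label{it:ext}
\end{enumerate}
\end{lemma}
\begin{proof}
We have $f_n<f_{n+1}+(n+1)\leq\ssup\,f$.
This gives one direction each of \eqref{it:below} and \eqref{it:above}.
If $f_n<y$ for all $n$, then $y$ is a limit, so $f_n+n<y$ by (B5), and $\ssup\,f\leq y$.
If $x<\ssup\,f$, then $x<f_n+n$ for some $n$ by (B4), and $x\leq f_n$ by \eqref{eq:round}.

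For \eqref{it:cases}, let $y=\blim\,g$ and put $f_n\defeq\dn g_n$.
Then $\ssup\,f\leq y$ by \eqref{it:below}.
Conversely, $f_n<\ssup\,f$ gives $g_n<\ssup\,f$ by (B5), so $y\leq\ssup\,f$.

In \eqref{it:ext}, the direction from left to right is (B1).
The converse is trivial for $x=0$, and follows from \eqref{it:below} for $x=\ssup\,f$.
\end{proof}

We write $x^+$ for $x+\omega$, which is the strict supremum of the constant sequence at $x:\Lim$.
Its $k$-fold iterate is $x^{+k}=x+\omega\cdot k$.
For $x,y:\Lim$, \cref{lem:ssup} gives
\begin{equation}\label{eq:plus}
x^+\leq y\iff x<y,\qquad x<y^+\iff x\leq y,\qquad x^+\leq y^+\iff x\leq y.
\end{equation}
Thus $(-)^+$ acts as a successor on $\Lim$.
Note that $0^+=\omega$, and that $\omega\cdot a$ lies in $\Lim$ for every $a$.

\subsection{Binary and Delayed Infima}

We say that $m:\Lim$ is the \emph{infimum} of a family $(x_i)$ in $\Lim$ if
\begin{equation}\label{eq:inf-strict}
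w<m\iff\forall i.\,w<x_i\qquad\text{for all }w:\Lim.
\end{equation}
By \cref{lem:ssup}\eqref{it:ext}, it then also satisfies
\begin{equation}\label{eq:inf-weak}
w\leq m\iff\forall i.\,w\leq x_i\qquad\text{for all }w:\Lim.
\end{equation}
Infima are therefore unique, and having an infimum is a proposition.
This is what lets us avoid choice below.
To prove that an infimum exists, we may pick sequences representing the given ordinals.
Once each of a sequence of families is known to have an infimum, these infima form a sequence.

\begin{lemma}\label{lem:binary}
Any two elements $x,y:\Lim$ have an infimum $x\sqcap y$.
\end{lemma}
\begin{proof}
We use well-founded induction on $x$, for all $y$.
If $x$ or $y$ is $0$, the infimum is $0$.
Otherwise, let $x=\ssup\,f$ and $y=\ssup\,g$.
Since $f_n<x$, the infima $h_n\defeq f_n\sqcap g_n$ exist, and they are weakly increasing by \eqref{eq:inf-weak}.
Now $w<\ssup\,h$ holds if and only if there exists $n$ with $w\leq f_n$ and $w\leq g_n$.
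As $f$ and $g$ are weakly increasing, this is equivalent to $w<x$ and $w<y$.
\end{proof}

We cannot expect arbitrary sequences to have infima.
Given a binary sequence $s$, let $z_k$ be $\omega$ if $s_k=\bff$, and $0$ otherwise.
An infimum of $z$ is non-zero exactly if $s$ is constantly $\bff$, so (B2) would give $\WLPO$.
Raising the terms removes the obstacle.

\begin{theorem}[delayed infima]\label{thm:inf}
For every sequence $z:\N\to\Lim$, the family $(z_k^{+k})_{k:\N}$ has an infimum $\inf_k z_k^{+k}$.
\end{theorem}
\begin{proof}
It suffices to prove the following for all $x:\Lim$:
\begin{quote}
for every $z:\N\to\Lim$, the family consisting of $x$ and all $z_k^{+(k+1)}$ has an infimum.
\end{quote}
Indeed, the theorem is the case of $x\defeq z_0$ and the shifted sequence $(z_{k+1})_k$.

We use well-founded induction on $x$.
If $x=0$, the infimum is $0$.
Let $x=\ssup\,f$, and let $z$ be given.
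For each $n$, we have $f_n\sqcap z_0\leq f_n<x$.
We can therefore apply the induction hypothesis to $f_n\sqcap z_0$ and $(z_{k+1})_k$.
It yields the infimum $h_n$ of the family consisting of $f_n$ and all $z_k^{+k}$.
By \eqref{eq:inf-weak}, the sequence $h$ is weakly increasing, and for $w:\Lim$ we have
\begin{align*}
w<\ssup\,h
&\iff \exists n.\,w\leq h_n\\
&\iff (\exists n.\,w\leq f_n)\wedge(\forall k.\,w\leq z_k^{+k})\\
&\iff (w<x)\wedge(\forall k.\,w<z_k^{+(k+1)}),
\end{align*}
where the last step uses \eqref{eq:plus}.
Hence $\ssup\,h$ is the required infimum.
\end{proof}

The delay cannot be seen from a threshold that is a limit of limits:

\begin{lemma}\label{lem:absorb}
Let $a$ be a limit and $\lambda\defeq\omega\cdot a$.
For $x:\Lim$ and $k:\N$, we have $\lambda\leq x^{+k}\iff\lambda\leq x$.
Consequently,
\begin{equation}
\lambda\leq\inf\nolimits_k z_k^{+k}\iff\forall k.\,\lambda\leq z_k.
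\end{equation}
\end{lemma}
\begin{proof}
Let $a=\blim\,f$ and assume $\lambda\leq x^{+k}$.
For each $j$, we have $f_j+k\leq f_{j+k}$, and so $(\omega\cdot f_j)^{+k}\leq\lambda\leq x^{+k}$.
By \eqref{eq:plus}, this gives $\omega\cdot f_j\leq x$.
Thus $\lambda\leq x$ by \eqref{eq:mult} and (B4).
The converse is clear, and the last claim follows with \eqref{eq:inf-weak}.
\end{proof}

\section{Upward Closure}

\subsection{Amplifiers}

\begin{definition}
Let $\lambda,\gamma:\Lim$.
An \emph{amplifier from $\lambda$ to $\gamma$} is a monotone function $A:\Lim\to\Lim$ such that, for all $y:\Lim$,
\begin{align}
\lambda\leq y&\to\gamma\leq A\,y, \label{eq:amp1}\\
\lambda\leq A\,y&\to\lambda\leq y. \label{eq:amp2}
\end{align}
\end{definition}

The threshold in \eqref{eq:amp2} is $\lambda$ rather than $\gamma$.
This stronger requirement is what allows an inductive construction.
For the successor step, we need to apply a function to all predecessors of its argument:

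\begin{lemma}\label{lem:star}
For every monotone $A:\Lim\to\Lim$, there is a monotone function $A^*:\Lim\to\Lim$ such that, for all $w,y:\Lim$,
\begin{equation}\label{eq:star}
w<A^*y\iff\exists(x:\Lim).\,(x<y)\wedge(w\leq A\,x).
\end{equation}
\end{lemma}
\begin{proof}
By \cref{lem:ssup}\eqref{it:ext}, condition \eqref{eq:star} determines $A^*y$ and makes it monotone in $y$.
It thus suffices to show that a value exists for each $y$.
For $y=0$, we take $0$.
For $y=\ssup\,f$, we take $\ssup(A\circ f)$, and \eqref{eq:star} follows from \cref{lem:ssup}\eqref{it:above} and the monotonicity of $A$.
\end{proof}

\begin{theorem}\label{thm:amp}
From a presentation of $a$ and any $\gamma:\Lim$, we can construct an amplifier from $\omega\cdot a$ to $\gamma$.
\end{theorem}
\begin{proof}
We fix $\gamma$ and use recursion on the presentation.
\begin{itemize}
\item Case $0$: The constant function with value $\gamma$ is an amplifier.

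\item Case $\bsuc\,a$: Let $\lambda\defeq\omega\cdot a$, and let $A$ be an amplifier from $\lambda$ to $\gamma$.
We show that $A^*$ is an amplifier from $\lambda^+$ to $\gamma$.
If $\lambda^+\leq y$, then $\lambda<y$ and $\gamma\leq A\,\lambda$, so $\gamma<A^*y$ by \eqref{eq:star}.
If $\lambda^+\leq A^*y$, then \eqref{eq:star} gives some $x<y$ with $\lambda\leq A\,x$.
Hence $\lambda\leq x<y$, that is, $\lambda^+\leq y$.

\item Case $\blim\,f$: Let $\lambda_k\defeq\omega\cdot f_k$, so that $\lambda\defeq\omega\cdot\blim\,f$ is the limit of the $\lambda_k$.
The recursion provides amplifiers $A_k$ from $\lambda_k$ to $\gamma$.
Using \cref{thm:inf}, we put
\begin{equation}
A\,y\defeq\inf\nolimits_k\,(A_k\,y)^{+k}.
\end{equation}
This function is monotone by \eqref{eq:plus} and \eqref{eq:inf-weak}.
If $\lambda\leq y$, then $\gamma\leq A_k\,y$ for all $k$, and so $\gamma\leq A\,y$.
If $\lambda\leq A\,y$, then \cref{lem:absorb} gives $\lambda_k\leq\lambda\leq A_k\,y$ for all $k$.
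By \eqref{eq:amp2} for $A_k$, we get $\lambda_k\leq y$ for all $k$, and thus $\lambda\leq y$. \qedhere
\end{itemize}
\end{proof}

\subsection{Proof of the Conjecture}

\begin{theorem}\label{thm:main}
Let $\alpha$ be tame, and let $\beta$ be any ordinal with $\alpha\leq\beta$.
Then there exists a function $F:\Brw\to\Brw$ such that
\begin{equation}
\alpha\leq y\iff\beta\leq F\,y\qquad\text{for all }y:\Brw.
\end{equation}
In particular, every $\alpha$-decidable proposition is $\beta$-decidable.
\end{theorem}
\begin{proof}
Since the goal is a proposition, we may assume that $\alpha=\lambda+k$ with $\lambda=\omega\cdot a$, and that we have a presentation of $a$.
Let $\gamma\defeq(\dn\beta)^+$, so that $\beta\leq\gamma$ by (B5).
We first find $\lambda':\Lim$ and $r:\Brw\to\Lim$ such that
\begin{equation}\label{eq:reduce}
\alpha\leq y\iff\lambda'\leq r\,y\quad\text{for }y:\Brw,
\qquad
\alpha\leq z\to\lambda'\leq z\quad\text{for }z:\Lim.
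\end{equation}

If $k=0$, we take $\lambda'\defeq\lambda$ and $r\defeq\dn$.
If $k>0$, we take $\lambda'\defeq\lambda^+$, and the second part of \eqref{eq:reduce} holds by \eqref{eq:plus}.
To define $r$, write $y=\mu+j$ with $\mu:\Lim$.
If $j\geq k$, then $\lambda+k\leq y$ is equivalent to $\lambda\leq\mu$, and we put $r\,y\defeq\mu^+$.
If $j<k$, then $\lambda+k\leq y$ is equivalent to $\lambda<\mu$ by (B3) and (B5), and we put $r\,y\defeq\mu$.
In both cases, the first part of \eqref{eq:reduce} follows from \eqref{eq:plus}.

As $\lambda'$ is $\omega\cdot a$ or $\omega\cdot\bsuc\,a$, \cref{thm:amp} gives an amplifier $A$ from $\lambda'$ to $\gamma$.
Let $F\defeq A\circ r$.
If $\alpha\leq y$, then $\lambda'\leq r\,y$, and so $\beta\leq\gamma\leq F\,y$.
If $\beta\leq F\,y$, then $\alpha\leq F\,y$, and so $\lambda'\leq A(r\,y)$.
By \eqref{eq:amp2}, we get $\lambda'\leq r\,y$, and hence $\alpha\leq y$.
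\end{proof}

With \cref{lem:tame}, we obtain Conjecture~11 of~\cite{gd}, without its restriction on $\beta$:

\begin{corollary}\label{cor:conjecture}
If $\alpha$ is in Cantor normal form below $\varepsilon_0$, that is, $\alpha=\CtoB\,c$ for some $c$, then $\D(\alpha)\subseteq\D(\beta)$ for every ordinal $\beta\geq\alpha$. \qed
\end{corollary}

For ordinals that are not tame, a factor of $\omega$ is enough:

\begin{corollary}
If $\alpha$ is presented and $\omega\cdot\alpha\leq\beta$, then $\D(\alpha)\subseteq\D(\beta)$.
Assuming $\CC$, this applies to every $\alpha$.
\end{corollary}
\begin{proof}
As $\omega\cdot\alpha$ is tame, it suffices to show $\alpha\leq y\iff\omega\cdot\alpha\leq\omega\cdot y$.
One direction is monotonicity.
We prove the other by induction on $\alpha$, where the zero and limit cases are immediate.
For $\alpha=\bsuc\,a$, the assumption reads $\omega\cdot a<\omega\cdot y$, and we use an inner induction on $y$.
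The case $y=0$ is impossible.
For a successor, we apply \eqref{eq:plus} and the outer hypothesis.
For a limit, we apply (B4) and the inner hypothesis.
\end{proof}

\subsection{The Unrestricted Statement is a Taboo}

Let $\Mon$ be the statement that $\D(\alpha)\subseteq\D(\beta)$ for all ordinals $\alpha\leq\beta$.
To analyse it, we use the jumping sequence of~\cite{knx} for the \emph{threshold} instead of the witness.

\begin{theorem}\label{thm:taboo}
$\Mon$ implies that every $\Pi_1$ proposition is semidecidable, and its instance with $\beta=\omega\cdot 2$ suffices for this.
Moreover,
\begin{equation}
\LPO\iff\Mon\wedge\MP.
\end{equation}
\end{theorem}
\begin{proof}
Given a binary sequence $s$, let $f_n$ be $\omega$ if $s_i=\btt$ for some $i\leq n$, and $0$ otherwise.
Put $\alpha\defeq\ssup\,f$.
By \cref{lem:ssup}\eqref{it:below}, we have $\alpha\leq\omega\cdot 2$, and $\alpha\leq\omega$ holds exactly if $\forall n.\,s_n=\bff$.
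The latter proposition thus lies in $\D(\alpha)$.
By $\Mon$, it is equivalent to $\omega\cdot 2\leq z$ for some $z:\Lim$.
If $z=0$, this inequality is false.
If $z=\ssup\,g$, it is equivalent to $\exists n.\,g_n\neq 0$.
By (B2), it is semidecidable in both cases.

Now assume $\MP$ as well, and let $t$ satisfy $(\forall n.\,s_n=\bff)\iff(\exists n.\,t_n=\btt)$.
The sequences $s$ and $t$ are not both constantly $\bff$.
Hence $\MP$ gives an $n$ with $s_n=\btt$ or $t_n=\btt$, which decides $\exists n.\,s_n=\btt$.
This proves $\LPO$.

Conversely, $\LPO$ implies $\MP$ and makes $\leq$ decidable~\cite[Theorem 48]{knx}.
Let $\alpha\leq\beta$ and $y$ be given.
Put $z\defeq\beta$ if $\alpha\leq y$, and $z\defeq y$ otherwise.
Then $\alpha\leq y\iff\beta\leq z$.
\end{proof}

The ordinal $\alpha$ in this proof is presented.
The part of tameness that it lacks is division by $\omega$, so that part of the hypothesis of \cref{thm:main} cannot be dropped.

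\section{The Classes under Countable Choice}

Throughout this section, we assume $\CC$.
By \cref{lem:tame}, \cref{thm:main} then applies to all ordinals of the form $\omega\cdot a+k$.

\subsection{A Borel Hierarchy with Increasing Unions}

\begin{lemma}\label{lem:collapse}
Let $a\neq 0$ and $\lambda\defeq\omega\cdot a$.
If $m,k:\N$ are not both zero, then $\D(\lambda+\omega\cdot m+k)=\D(\lambda^+)$.
\end{lemma}
\begin{proof}
We have $\lambda^+\leq y\iff\lambda+1\leq\dn y$ by \eqref{eq:round} and \eqref{eq:plus}.
Together with \cref{thm:main}, this gives
\[
\D(\lambda^+)\subseteq\D(\lambda+1)\subseteq\D(\lambda+\omega\cdot m+k)\subseteq\D(\lambda^{+(m+1)}).
\]
It therefore suffices to show $\D(\mu^{+2})\subseteq\D(\mu^+)$ for every non-zero $\mu:\Lim$.

Let $y:\Lim$.
If $y=0$, then $\mu^{+2}\leq y$ and $\mu^+\leq y$ are both false.
If $y=\ssup\,f$, then $\mu^{+2}\leq y$ is equivalent to $\exists n.\,\mu<f_n$.
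We may replace each term $f_n=0$ by $\omega$: the sequence remains weakly increasing, and $\mu<\omega$ is false.
By $\CC$, we can then write $f_n=\ssup\,g^n$ for all $n$.

For $i\leq n$ and any $l$, we have $g^i_l<f_i\leq f_n$.
By $\CC$ again, we can choose indices $J(n,i,l)$ with $g^i_l\leq g^n_{J(n,i,l)}$.
Define $j_n$ recursively as the maximum of the numbers $J(n,i,l)$ for $i,l\leq n$ and, if $n>0$, of $J(n,n-1,j_{n-1})$.
The sequence $h_n\defeq g^n_{j_n}$ is weakly increasing.
It satisfies $h_n<f_n$, and $g^i_l\leq h_n$ for $i,l\leq n$.
Hence $\exists n.\,\mu<f_n$ is equivalent to $\exists n.\,\mu\leq h_n$, that is, to $\mu^+\leq\ssup\,h$.
\end{proof}

We call a sequence of propositions \emph{increasing} if $P_n\to P_{n+1}$ for all $n$.

\begin{theorem}\label{thm:borel}
Let $a$ be a limit and $\lambda\defeq\omega\cdot a$.
\begin{enumerate}[(i)]
\item $\D(\lambda)$ is closed under countable conjunctions.
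A proposition lies in $\D(\lambda)$ if and only if it is equivalent to $\forall n.\,P_n$, where each $P_n$ lies in $\D(\omega\cdot b)$ for some $b<a$. \label{it:pi}
\item A proposition lies in $\D(\lambda^+)$ if and only if it is equivalent to $\exists n.\,P_n$ for an increasing sequence of propositions in $\D(\lambda)$. \label{it:sigma}
\end{enumerate}
\end{theorem}
\begin{proof}
Given propositions $P_n\in\D(\lambda)$, we use $\CC$ to choose $z_n:\Lim$ with $P_n\iff\lambda\leq z_n$.

For \eqref{it:pi}, \cref{lem:absorb} shows that $\forall n.\,P_n$ is equivalent to $\lambda\leq\inf_k z_k^{+k}$.
This proves closure, and the direction ``if'' follows with \cref{thm:main}.
For ``only if'', write $a=\blim\,f$ and note that $\lambda\leq y\iff\forall n.\,\omega\cdot f_n\leq y$.

For \eqref{it:sigma}, let the $P_n$ be increasing.
Applying \cref{thm:inf} to the sequence $(z_{n+k}^{+n})_k$, we obtain the infimum $u_n$ of all $z_m^{+m}$ with $m\geq n$.
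The sequence $u$ is weakly increasing.
By \cref{lem:absorb}, the inequality $\lambda\leq u_n$ is equivalent to $\forall m\geq n.\,P_m$, and hence to $P_n$.
Therefore $\exists n.\,P_n$ is equivalent to $\lambda^+\leq\ssup\,u$.
Conversely, $\lambda^+\leq\ssup\,f$ is the disjunction of the increasing sequence of propositions $\lambda\leq f_n$, and $\lambda^+\leq 0$ is that of the constant sequence $\lambda\leq 0$.
\end{proof}

Every ordinal $b$ is a non-successor plus a finite number.
Hence \cref{lem:collapse} and \cref{thm:borel}, together with the known classes $\D(\omega)$ and $\D(\omega\cdot 2)$, account for every non-zero level $\omega\cdot b+k$, as shown in \cref{table}.

\subsection{Strictness}\label{subsec:strict}

Under $\LPO$, all propositions $\alpha\leq y$ are decidable.
Separating the classes therefore requires a non-classical assumption.
We prepare a diagonal argument by describing $\D(\omega\cdot a)$ in terms of sets of lists.

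Let $X$ be a subset of the set of finite lists of numbers, which we identify with $\N$.
We write $[\,]$ for the empty list and put $X_n\defeq\{u\mid n::u\in X\}$.
By recursion on a presentation $c$, we define propositions $R_c(X)$ and $S_c(X)$:
\begin{itemize}
\item If $c$ is the zero constructor, then $R_c(X)$ is true and $S_c(X)$ is false.
\item If $c$ is the successor of $d$, then
\[
R_c(X)\defeq\exists n.\,([\,]\in X_n\wedge R_d(X_n)),\qquad S_c(X)\defeq\forall n.\,([\,]\in X_n\to S_d(X_n)).
\]
\item If $c$ is the limit of $(c_j)_j$, then
\[
R_c(X)\defeq\forall k.\,\exists j\geq k.\,R_{c_j}(X),\qquad S_c(X)\defeq\exists k.\,\forall j\geq k.\,S_{c_j}(X).
\]
\end{itemize}
We call $X$ \emph{enumerable} if $X=\{u\mid\exists m.\,p(u,m)\}$ for a decidable relation $p$.

\begin{lemma}\label{lem:RS}
Let $c$ be a presentation of $a$.
\begin{enumerate}[(i)]
\item Every proposition in $\D(\omega\cdot a)$ is equivalent to $R_c(X)$ for some decidable $X$. \label{it:univ}
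\item Let $X$ be enumerable. Then $S_c(X)\in\D(\omega\cdot b)$ for every limit $b>a$. If $a$ is a limit, then $S_c(X)\in\D((\omega\cdot a)^+)$. \label{it:level}
\item Assuming $\DNS$, we have $\neg R_c(X)\iff\neg\neg S_c(X)$ for every $X$. \label{it:dual}
\end{enumerate}
\end{lemma}
\begin{proof}
For \eqref{it:univ}, we show the following by well-founded induction on $y:\Lim$.
There exists a decidable $X$ containing $[\,]$ such that $R_d(X)\iff\omega\cdot b\leq y$ for every ordinal $b$ and every presentation $d$ of $b$.
For $y=0$, take $X\defeq\{[\,]\}$.
For $y=\ssup\,g$, choose such sets $X^n$ for the $g_n$ by $\CC$, and let $X$ consist of $[\,]$ and all $n::u$ with $u\in X^n$.
In both cases, the equivalence follows by induction on $d$.
The successor step uses that $(\omega\cdot b)^+\leq y$ is false for $y=0$, and is equivalent to $\exists n.\,\omega\cdot b\leq g_n$ for $y=\ssup\,g$.
The limit step uses (B4).

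We prove \eqref{it:level} by induction on $c$, for all $X$ and $b$.
The class $\D(\omega\cdot b)$ contains the true and the false proposition, which settles the zero case.
If $c$ is the successor of $d$, then $S_c(X)$ is the conjunction over $n$ and $m$ of the propositions $p([n],m)\to S_d(X_n)$.
As $p$ is decidable, each of them is either true or equivalent to $S_d(X_n)$.
The induction hypothesis and \cref{thm:borel}\eqref{it:pi} now apply.
If $c$ is a limit, then the induction hypothesis, applied to the limit $a$ itself, gives $S_{c_j}(X)\in\D(\omega\cdot a)$ for all $j$.
The propositions $\forall j\geq k.\,S_{c_j}(X)$ therefore lie in $\D(\omega\cdot a)$, and they increase with $k$.
By \cref{thm:borel}\eqref{it:sigma} and \cref{thm:main}, we get $S_c(X)\in\D((\omega\cdot a)^+)\subseteq\D(\omega\cdot b)$.

Part \eqref{it:dual} is an induction on $c$ as well.
Under $\DNS$, double negation commutes with $\forall n$, and it always commutes with implication.
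In the successor case, both sides are thus equivalent to $\forall n.\,([\,]\in X_n\to\neg R_d(X_n))$.
In the limit case, both are equivalent to $\neg\neg\exists k.\,\forall j\geq k.\,\neg R_{c_j}(X)$.
\end{proof}

\begin{theorem}\label{thm:strict}
Assume $\CC$, $\DNS$ and $\Cont$.
If $a<b$ and $b$ is a limit, then $\D(\omega\cdot b)\not\subseteq\D(\omega\cdot a)$.
If $a$ is a limit, then $\D((\omega\cdot a)^+)\not\subseteq\D(\omega\cdot a)$.
\end{theorem}
\begin{proof}
Let $c$ be a presentation of $a$, and suppose that one of the two inclusions holds.
By \cref{lem:RS}\eqref{it:level}, we then have $S_c(X(s,s))\in\D(\omega\cdot a)$ for every binary sequence $s$.
By \cref{lem:RS}\eqref{it:univ}, for every $s$ there exists $t$ with
\[
S_c(X(s,s))\iff R_c(\{u\mid t_u=\btt\}).
\]
Now $\Cont$ gives $e$ such that $S_c(X(s,s))\iff R_c(X(e,s))$ for all $s$.
Taking $s\defeq e$ and $X\defeq X(e,e)$, we get $S_c(X)\iff R_c(X)$.
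By \cref{lem:RS}\eqref{it:dual}, it follows that $\neg R_c(X)\iff\neg\neg R_c(X)$, which is a contradiction.
\end{proof}

\section{Disjunctions}\label{sec:disj}

\cref{thm:borel} only provides increasing disjunctions.
We now show that this restriction matters at every level from $\omega^2$ onwards.
We no longer assume $\CC$.

\begin{lemma}\label{lem:glue}
Assume $\IP$, and let $P$ and $Q$ be $\Pi_1$ propositions with $\neg(\neg P\wedge\neg Q)$.
For all ordinals $\alpha$ and $y$, if $P\vee Q$ implies $\alpha\leq y$, then $\alpha\leq y$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$, for all $y$.
The zero case is trivial, and the limit case follows from (B4).
For $\alpha=\bsuc\,\alpha'$, we use an inner induction on $y$.
\begin{itemize}
\item Case $y=0$: The assumption gives $\neg P$ and $\neg Q$, which is impossible.
\item Case $y=\bsuc\,y'$: We apply (B3) and the outer hypothesis.
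\item Case $y=\blim\,g$: By (B4), each of $P$ and $Q$ implies $\exists n.\,\alpha\leq g_n$.
By $\IP$, there exist $n_1$ and $n_2$ with $P\to\alpha\leq g_{n_1}$ and $Q\to\alpha\leq g_{n_2}$.
For their maximum $n$, the inner hypothesis gives $\alpha\leq g_n$, and hence $\alpha\leq y$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:disj}
Assume $\IP$.
If every disjunction of two $\Pi_1$ propositions is $\alpha$-decidable for some $\alpha$, then $\LLPO$ holds.
In particular, $\LLPO$ holds if $\D(\beta)$ is closed under binary disjunction for some $\beta\geq\omega^2$.
\end{theorem}
\begin{proof}
Let $P$ and $Q$ be $\Pi_1$ with $\neg(\neg P\wedge\neg Q)$.
If $P\vee Q$ is equivalent to $\alpha\leq y$, then it holds by \cref{lem:glue}.

For the second claim, we show that $\D(\beta)$ contains all $\Pi_1$ propositions.
Given $s$, let $z_k$ be $\omega^2$ if $s_k=\bff$, and $0$ otherwise.
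By \cref{lem:absorb}, $\forall k.\,s_k=\bff$ is equivalent to $\omega^2\leq\inf_k z_k^{+k}$.
Since $\omega^2$ is tame, \cref{thm:main} applies.
\end{proof}

A tame ordinal either has the form $\omega\cdot n+k$ or is at least $\omega^2$, because finiteness is decidable~\cite[Theorem 46]{knx}.
Under $\IP$ and $\neg\LLPO$, the tame levels that are closed under disjunction are therefore exactly the levels $\omega\cdot n+k$, for which closure is proved in~\cite{gd}.

\section{Conclusions and Future Directions}

We have shown that ordinal decidability is upward closed from every tame level, which proves the conjecture of~\cite{gd}, and that upward closure from all levels is a constructive taboo.
The delayed infimum behind this result also identifies the classes under countable choice.
Each limit ordinal $a$ contributes a class of conjunctions at $\omega\cdot a$ and a class of increasing disjunctions just above it.

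Two hypotheses may be avoidable.
First, the amplifier of \cref{thm:amp} is built from a presentation of $a$.
We do not know whether $\D(\omega\cdot a)\subseteq\D(\beta)$ holds for all $a:\Brw$ and $\beta\geq\omega\cdot a$ without countable choice.
Second, our proof of strictness uses double negation shift, which fails in number realizability.
It would be interesting to know whether Veldman's methods~\cite{veldman08} remove this assumption, and whether the hierarchy remains strict under Church's thesis.

\end{document}
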